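\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The sharp bound for the coloring game on matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Matroid coloring, Game coloring, Game arboricity, Fractional arboricity.}

\begin{abstract}
Two players take turns coloring elements of a matroid $M$ so that every color class stays independent. Alice wants all elements to be colored, and Bob wants to prevent this. The \emph{game chromatic number} $\chi_g(M)$ is the least number of colors with which Alice can win. Laso\'n proved that $\chi_g(M)\leq 2\chi(M)$, where $\chi(M)$ is the chromatic number, and asked whether $2\chi(M)-1$ colors always suffice.

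We determine the optimal bound for every value of the chromatic number. The maximum of $\chi_g(M)$ over matroids with $\chi(M)=k$ equals $2k-1$ for $k\leq 2$, and $2k$ for $k\geq 3$. More precisely, the maximum over matroids of fractional chromatic number at most $t$ equals $3$ for $t=2$, and $\lceil 2t\rceil$ for every real $t>2$. These maxima are attained by simple graphs, so the same bounds are optimal for game arboricity.
\end{abstract}

\maketitle

\section{Introduction}

All matroids in this note are finite, and our terminology follows \cite{Ox92}. A partial coloring of the ground set $E$ of a matroid $M$ is \emph{proper} when all its color classes are independent. If $M$ has no loops, then the least number of colors needed to color all of $E$ properly is the \emph{chromatic number} $\chi(M)$. For the graphic matroid $M(G)$ of a graph $G$ this is the \emph{arboricity} of $G$.

By a theorem of Edmonds \cite{Ed65}, which for graphs is due to Nash-Williams \cite{Na64}, we have $\chi(M)=\lceil\chi_f(M)\rceil$, where
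$$\chi_f(M)=\max_{\emptyset\neq A\subseteq E}\frac{|A|}{\operatorname{rank}(A)}$$
is the \emph{fractional chromatic number}. Note that $\chi_f(M(G))\leq t$ if and only if every nonempty set $S$ of vertices spans at most $t(|S|-1)$ edges of $G$.

In the \emph{coloring game} on $M$ two players, Alice and Bob, share a fixed palette. They move in turns, beginning with Alice. A move consists in coloring one uncolored element so that the partial coloring remains proper. When no move is possible, Alice is the winner if all of $E$ is colored, and Bob is the winner otherwise. The \emph{game chromatic number} $\chi_g(M)$ is the least size of a palette with which Alice can force a win. In the list version every element must receive a color from its own list, and $\ch_g(M)$ denotes the least $d$ such that Alice wins for all lists of size $d$. Equal lists show that $\chi_g(M)\leq\ch_g(M)$.

The game is modeled on the vertex coloring game of Brams and Bodlaender (see \cite{BaGrKiZh07}). For graphic matroids it was introduced by Bartnicki, Grytczuk and Kierstead \cite{BaGrKi08}, who called $\chi_g(M(G))$ the \emph{game arboricity} of $G$. They proved that it is at most $3k$ for graphs of arboricity $k$, and that it can be at least $2k-2$. They also treated the special case of $2$-degenerate graphs. Laso\'n \cite{La17} proved that $\ch_g(M)\leq 2\chi(M)$ for every loopless matroid, and for each $k\geq 3$ he found a transversal matroid with $\chi(M)=k$ and $\chi_g(M)\geq 2k-1$. He asked whether $\chi_g(M)\leq 2\chi(M)-1$ holds in general. Later Hollom \cite{Ho23} showed that on graphs an additional color never hurts Alice. To our knowledge, the gap between $2k-1$ and $2k$ has remained open for every $k\geq 2$.

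We close this gap by proving that
\begin{equation}\label{answer}
\max\{\chi_g(M):\chi(M)=k\}=
\begin{cases}
2k-1 & \text{for } k=1,2,\\
2k & \text{for } k\geq 3.
\end{cases}
\end{equation}
Theorem \ref{alice} extends the main theorem of \cite{La17}. It implies that Alice wins with three colors whenever $\chi(M)=2$, and with two colors whenever $\chi_f(M)\leq 3/2$. Theorem \ref{bob} gives simple graphs of arboricity $k$ and game arboricity $2k$ for all $k\geq 3$, so in this range Laso\'n's question has a negative answer. The same construction shows that
\begin{equation}\label{fractional}
\max\{\chi_g(M):\chi_f(M)\leq t\}=\lceil 2t\rceil\quad\text{for every real }t>2.
\end{equation}
Thus the maximum jumps from $3$ to $5$ as $t$ passes $2$. The only values $t\geq 1$ for which we do not determine it are $3/2<t<2$, where it is either $2$ or $3$.

\section{A strategy for Alice}

As in \cite{La17}, we let each color have its own matroid. Given matroids $M_1,\dots,M_d$ on a common ground set $E$, the \emph{coloring game on} $M_1,\dots,M_d$ is played with colors $1,\dots,d$, and the class of color $i$ has to stay independent in $M_i$. Laso\'n's theorem \cite[Theorem 1]{La17} says that Alice wins if there are sets $V_i$, independent in $M_i$, that cover every element twice.

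We show that one color can do the work of two of these sets, provided that the two sets contain every element on which this color may be used. If $M_1$ has rank zero and $V_0=V_1=\emptyset$, then the statement below reduces to Laso\'n's theorem. The proof combines his invariant with the exchange step from Lehman's solution of the Shannon switching game \cite{Le64}.

\begin{theorem}\label{alice}
Let $M_1,\dots,M_d$ be matroids on a ground set $E$. Let $V_0$ and $V_1$ be independent in $M_1$, and let $V_i$ be independent in $M_i$ for $2\leq i\leq d$. Suppose that every element of $E$ lies in at least two of the sets $V_0,\dots,V_d$, and that $V_0\cup V_1$ contains all non-loops of $M_1$. Then Alice wins the coloring game on $M_1,\dots,M_d$, no matter who starts.
\end{theorem}

\begin{proof}
Write $U_i$ for the current class of color $i$, and put $M_0=M_1$ and $U_0=U_1$. Alice will modify the sets $V_0,\dots,V_d$ during the game. Whenever an element is colored, it is deleted from all of them. The following conditions hold at the start, and she restores them with each of her moves:
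\begin{enumerate}
\item[(a)] $U_i\cup V_i$ is independent in $M_i$ for $0\leq i\leq d$;
\item[(b)] every uncolored element lies in at least two of the sets $V_0,\dots,V_d$;
\item[(c)] every uncolored non-loop of $M_1$ lies in $V_0\cup V_1$.
\end{enumerate}

Call an uncolored element \emph{ready} if it lies in some $V_i$ with $i\geq 2$, or in $V_0\cap V_1$. Coloring it with $i$ in the first case, or with $1$ in the second, enlarges none of the sets $U_j\cup V_j$. So if (a) holds, this move is legal and preserves (a). Every element satisfying (b) is ready. In particular, under (a) and (b) a legal move exists as long as some element is uncolored.

Call a position \emph{good} if (a) holds, and (b) and (c) hold for all uncolored elements with at most one exception, which is ready. From a good position Alice restores all three conditions by coloring the exceptional element as above, or any uncolored element if there is no exception. Hence it is enough to show that after each move of Bob she can modify the sets so that the position is good.

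She uses the following operation. Suppose that (a) holds and that $x$ lies in exactly one of $V_0$ and $V_1$, say in $V_0$ (the other case is symmetric). To \emph{double} $x$, add it to $V_1$. If $U_1\cup V_1$ becomes dependent in $M_1$, then it contains a unique circuit. This circuit is not a subset of the independent set $U_1\cup V_0$, so it contains some $y\in V_1\setminus V_0$. Delete $y$ from $V_1$. Now (a) holds again and $x\in V_0\cap V_1$. The only element that may have left a set is $y$, and $y\neq x$. If $y$ satisfied (b) before the operation, then, as $y\notin V_0$, it lies in some $V_i$ with $i\geq 2$, and so it is still ready.

Assume now that (a)--(c) hold and Bob colors an element $e$ with a color $j$.

Suppose first that $j=1$. Then $e$ is not a loop of $M_1$, so by (c) it belonged to $V_0\cup V_1$. If it belonged to only one of these sets, Alice updates the sets as if she had doubled $e$ just before Bob's move. In either case Bob has colored an element of $V_0\cap V_1$ with $1$, which preserves (a). The position is good, with $y$ as the only possible exception.

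Suppose next that $j\geq 2$. If $U_j\cup V_j$ is independent in $M_j$ after the move, then (a)--(c) still hold. Otherwise this set contains a unique circuit. Bob's move was legal, so $U_j$ is independent and the circuit contains some $f\in V_j$. Alice deletes $f$ from $V_j$. Now (a) and (c) hold, and (b) can fail only for $f$. If $f$ is ready, the position is good. If it is not, then $f$, which still lies in at least one set, lies in exactly one of $V_0$ and $V_1$. Alice doubles $f$. After that $f$ satisfies (b) and (c), and the position is again good, with $y$ as the only possible exception.
\end{proof}

The first assertion of the next corollary is a direct consequence of \cite{La17}. The second is new.

\begin{corollary}\label{upper}
Every loopless matroid $M$ satisfies $\chi_g(M)\leq\lceil 2\chi_f(M)\rceil$. If $\chi(M)\leq 2$, then
$$\chi_g(M)\leq\lceil 2\chi_f(M)\rceil-1\leq 2\chi(M)-1.$$
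\end{corollary}

\begin{proof}
Put $n=\lceil 2\chi_f(M)\rceil$. Adding one parallel copy of each element multiplies $\chi_f$ by two. Edmonds' theorem for the enlarged matroid therefore yields $n$ independent sets of $M$ that cover every element twice. Laso\'n's theorem now gives $\chi_g(M)\leq n$.

Let $\chi(M)\leq 2$, so that $2\leq n\leq 4$. If $n\leq 3$, then any two of the $n$ sets cover $E$, and Theorem \ref{alice} applies with $d=n-1$ and all $M_i$ equal to $M$. If $n=4$, partition $E$ into independent sets $A$ and $B$, and apply Theorem \ref{alice} with $d=3$, $V_0=V_2=A$ and $V_1=V_3=B$.
\end{proof}

Three colors can be necessary when $\chi(M)=2$. Consider the complete graph on vertices $a,b,c,d$, which has arboricity $2$, and let the palette be $\{1,2\}$. We may assume that Alice colors $ab$ with $1$. Bob colors $cd$ with $2$. Up to a symmetry of this position, possibly exchanging the colors, Alice then colors $ac$ with $1$. Bob colors $bd$ with $2$, and no color is left for $bc$. Hence $\chi_g(M(K_4))=3$. Since the case $k=1$ is trivial, this proves \eqref{answer} for $k\leq 2$.

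Our strategy relies on one color being available for all elements, and we do not know how to adapt it to lists.

\begin{question}
Is $\ch_g(M)\leq 3$ for every matroid with $\chi(M)=2$?
\end{question}

\section{A strategy for Bob}

In the lower bound of \cite{La17} Bob uses auxiliary elements to exhaust the rank of a dense set, in every color, before Alice can color that set. We keep this idea. The difference is that Bob prepares all his auxiliary moves in advance, at a time when Alice cannot tell which of many dense sets he will attack. He does so by repeatedly threatening more sets than she can defend, a device familiar from positional games such as the box game of Chv\'atal and Erd\H{o}s \cite{ChEr78}.

Let $H$ be a simple graph with $m\geq 1$ edges and $r+1$ vertices, one of which is a distinguished vertex $o$. Let $d$ and $s$ be positive integers, and put $N=(s+1)^{dr}+1$. We define a simple graph $G(H,d,s)$. Start with $N$ copies of $H$ that share the vertex $o$ and are otherwise disjoint. For every vertex $x\neq o$ of $H$ and every sequence of $s+1$ distinct copies, let $x_1,\dots,x_{s+1}$ be the vertices corresponding to $x$ in these copies, and attach $2N$ \emph{combs} to them. A comb consists of a path $p_0p_1\dots p_s$, where $p_0=o$ and $p_1,\dots,p_s$ are new vertices, and of $s+1$ edges
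$$p_1x_1,\ p_2x_2,\ \dots,\ p_sx_s,\ p_sx_{s+1},$$
called its \emph{teeth}. The end of a tooth that lies on the path is its \emph{base}. For $s=1$ a comb is just a new vertex joined to $o$, $x_1$ and $x_2$.

\begin{theorem}\label{bob}
The graph $G=G(H,d,s)$ satisfies
$$\chi_f(M(G))\leq\max\{\chi_f(M(H)),\,2+1/s\}.$$
If $2m>dr$, then $\chi_g(M(G))\geq d+1$.
\end{theorem}

\begin{proof}
Let $t$ be the maximum in the statement, and let $S$ be a nonempty set of vertices of $G$. We show that $S$ spans at most $t(|S|-1)$ edges. Let $S_0$ be the part of $S$ that lies in the copies of $H$. If $S_0=\emptyset$, then $S$ induces a forest and we are done. Otherwise $S_0$ spans at most $t(|S_0|-1)$ edges, because the copies form a direct sum of matroids isomorphic to $M(H)$. So it suffices to check that if $S$ contains $\ell$ of the vertices $p_1,\dots,p_s$ of a comb, then it spans at most $t\ell$ edges of this comb. For $\ell=s$ this holds since the comb has $2s+1$ edges. For $\ell<s$ choose $j\geq 1$ with $p_j\notin S$. Among the edges spanned by $S$, charge each tooth to its base, and each path edge to the end that is closer to $p_j$ along the path. Only the $\ell$ vertices in question are charged, each at most twice. This proves the first assertion.

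Now let $2m>dr$, and let the game be played with $h\leq d$ colors. We describe a strategy for Bob. Suppose, for a contradiction, that Alice wins against it.

A vertex is \emph{$c$-rooted} if it equals $o$ or is joined to $o$ by a path of color $c$. A tooth is \emph{$c$-armed} if its base is $c$-rooted. Once acquired, these properties are never lost. An edge \emph{hits} a copy of $H$ if it is incident to a vertex of that copy other than $o$. Every edge hits at most one copy, and the path edges of combs hit none. A copy is \emph{intact} if no colored edge hits it. A \emph{round} is a move of Bob followed by Alice's reply.

\smallskip
\emph{First phase.} After Alice's opening move Bob selects $(s+1)^{hr}\leq N-1$ intact copies. He then plays $hr$ stages, one for each pair $(x,c)$, where $x\neq o$ is a vertex of $H$ and $c$ is a color. The stage for $(x,c)$ begins with a family of $(s+1)n$ intact copies. We claim that within $sn$ rounds Bob can ensure that $n$ of them are still intact and have a $c$-armed tooth at their vertex $x$. These $n$ copies form the family for the next stage.

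Bob divides the family into $n$ groups of size $s+1$ and deals with the groups one after another. For a given group he picks a comb with no colored edge that is attached to the vertices $x$ of this group. He repeats the following move: find the least $j$ such that $p_j$ is not $c$-rooted, and color $p_{j-1}p_j$ with $c$. He leaves the comb after the first round at the end of which at least one of the following holds:
\begin{enumerate}
\item[(i)] the edge just colored by Alice hits no copy;
\item[(ii)] all of $p_1,\dots,p_s$ are $c$-rooted.
\end{enumerate}
These moves are legal. Indeed, as long as Bob stays on the comb, Alice has colored none of its path edges, so every colored path edge has color $c$. Exactly one end of $p_{j-1}p_j$ is $c$-rooted. Therefore this edge is uncolored, and it closes no cycle of color $c$.

Suppose that Bob spends $\ell$ rounds on the comb. Each of his moves makes a new path vertex $c$-rooted, so $\ell\leq s$ and at least $\ell$ teeth become $c$-armed. In case (i) only $\ell-1$ of Alice's replies hit a copy. In case (ii) all $s+1$ teeth are $c$-armed. In both cases the $c$-armed teeth of the comb outnumber those replies in these $\ell$ rounds that hit a copy.

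Let $q$ be the number of Alice's moves in the whole stage that hit a copy. Summing over the groups, we see that the chosen combs have at least $q+n$ teeth that are $c$-armed. These teeth hit distinct members of the family. Bob's moves hit no copy, so at most $q$ members have ceased to be intact. This proves the claim, provided that a comb with no colored edge is always available. It is, because the first phase lasts at most
$$s\sum_{i=0}^{hr-1}(s+1)^i=(s+1)^{hr}-1\leq N-2$$
rounds, so fewer than $2N$ edges are colored by its end.

After the last stage one intact copy remains in the family, and from now on we call it $H$. For each pair $(x,c)$ it has a $c$-armed tooth $T(x,c)$ at the vertex $x$. These teeth are uncolored, since $H$ is intact. They are pairwise distinct, since different stages use different combs.

\smallskip
\emph{Second phase.} For a color $c$, consider the components of the spanning subgraph of $G$ formed by the edges of color $c$. Let $\Phi$ be the number of pairs $(c,K)$, where $K$ is such a component that meets $H$ and does not contain $o$. At the start of this phase $\Phi=hr$, and no move increases $\Phi$. Coloring an edge of $H$ merges two components that meet $H$, so it decreases $\Phi$ by one. Since Alice eventually wins, at every moment
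\begin{equation}\label{capacity}
\Phi\geq\text{the number of uncolored edges of }H.
\end{equation}

As long as he can, Bob chooses a pair $(x,c)$ such that $T(x,c)$ is uncolored and $x$ is not $c$-rooted, and he colors $T(x,c)$ with $c$. This move is legal because the tooth is $c$-armed. It makes $x$ a $c$-rooted vertex and decreases $\Phi$ by one. Consider the first moment at which either it is Bob's turn and there is no such pair, or the game is over. From then on Bob plays arbitrarily. Let $b$ be the number of his moves in the second phase before this moment. Those $b$ moves, and the $m$ moves in which the edges of $H$ are colored, all decrease $\Phi$. Hence
\begin{equation}\label{total}
m+b\leq hr.
\end{equation}

Up to the moment under consideration Alice has made at most $b$ moves in the second phase. Say that $a$ of them were on edges of $H$, and $a'$ on the teeth $T(x,c)$. For every pair $(c,K)$ counted by $\Phi$ at this moment, pick a vertex $x$ of $H$ in $K$. It is not $c$-rooted, so $T(x,c)$ is already colored. It was Alice who colored it, as otherwise $x$ would be $c$-rooted. Distinct pairs $(c,K)$ give distinct teeth, so $\Phi\leq a'$. By \eqref{capacity} we get $m-a\leq a'$, and therefore $m\leq a+a'\leq b$. Together with \eqref{total} this gives $2m\leq hr\leq dr$, a contradiction.
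\end{proof}

Two choices of $H$ now complete the proofs of \eqref{answer} and \eqref{fractional}. Recall that a graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors. Such a graph has arboricity at most $k$: give distinct colors to the edges that join a vertex to its earlier neighbors.

\begin{corollary}\label{integer}
For every $k\geq 3$ there is a simple $k$-degenerate graph $G$ with
$$\chi(M(G))=k\quad\text{and}\quad\chi_g(M(G))=\ch_g(M(G))=2k.$$
\end{corollary}

\begin{proof}
Let $H=K_{k,n}$ with $n=2k^2$, and let $o$ belong to the smaller side. Put $d=2k-1$ and $G=G(H,d,1)$. List first the smaller sides of all copies, then the larger sides, and finally the new vertices of the combs, which have degree $3\leq k$. This order shows that $G$ is $k$-degenerate. Moreover,
$$2m-dr=2kn-(2k-1)(n+k-1)=n-(2k-1)(k-1)>0.$$
By Theorem \ref{bob} and the upper bound of \cite{La17},
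$$2k\leq\chi_g(M(G))\leq\ch_g(M(G))\leq 2\chi(M(G))\leq 2k.\qedhere$$
\end{proof}

\begin{corollary}\label{real}
For every real $t>2$ there is a simple graph $G$ with
$$\chi_f(M(G))\leq t\quad\text{and}\quad\chi_g(M(G))=\lceil 2t\rceil.$$
\end{corollary}

\begin{proof}
Put $d=\lceil 2t\rceil-1$, so that $4\leq d<2t$. Choose integers $s\geq 1$ and $g\geq 3$ with $2+1/s\leq t$ and $dg/2\leq t(g-1)$. By a theorem of Erd\H{o}s and Sachs \cite{ErSa63} there is a finite $d$-regular graph $H$ of girth at least $g$. A set of $\nu<g$ vertices of $H$ induces a forest, and a set of $\nu\geq g$ vertices spans at most $d\nu/2\leq t(\nu-1)$ edges. Hence $\chi_f(M(H))\leq t$. Also $2m=d(r+1)>dr$. By Theorem \ref{bob} the graph $G=G(H,d,s)$ satisfies $\chi_f(M(G))\leq t$ and $\chi_g(M(G))\geq\lceil 2t\rceil$. Corollary \ref{upper} gives the reverse inequality.
\end{proof}

Consider finally the maximum of $\chi_g(M)$ over matroids with $\chi_f(M)\leq t$, for $t\leq 2$. It equals $1$ for $t=1$. By Corollary \ref{upper} it equals $2$ for $1<t\leq 3/2$, as long cycles show, and $3$ for $t=2$, as $K_4$ shows. What remains is to locate the step from $2$ to $3$.

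\begin{question}
Is there, for every $t>3/2$, a matroid $M$ with $\chi_f(M)\leq t$ on which Alice loses the game with two colors?
\end{question}

\end{document}
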